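\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Proper delay times of chaotic cavities with non-ideal contacts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the spherical transform of the Wigner-Smith matrix of a
chaotic cavity for the symmetry classes $\beta\in\{1,2,4\}$, any
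number of channels and arbitrary transparencies of the contacts. It is
a product of gamma functions and one Harish-Chandra spherical
function. This gives all the Jack moments of the proper delay times
and all the linear relations among them. In particular, we prove the
conjecture of Novaes and Kuipers that the Schur moments of
self-conjugate partitions are unaffected by a tunnel barrier, and we
find its analogues for $\beta=1$ and $\beta=4$. We also prove two
reciprocity laws for all three classes. For $\beta=2$ and equal
transparencies we obtain the joint density of the proper delay times
in closed form, in terms of a Pfaffian of Bessel functions.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
The time that a wave spends inside an open cavity is described by the
Wigner-Smith matrix $-i\hbar S^{-1}\partial S/\partial E$, where $S$
is the $n\times n$ scattering matrix. Its eigenvalues
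$\tau_1,\dotsc,\tau_n$ are the \textit{proper delay times}. For a
chaotic cavity with ideal leads, Brouwer, Frahm and
Beenakker~\cite{BFB97,BFB99} showed that their inverses form a
Laguerre ensemble. A real contact reflects part of the incoming wave,
so that the $j$-th channel has a \textit{transparency} $T_j\in(0,1]$.
The aim of this article is to describe the joint law of
$\tau_1,\dotsc,\tau_n$ exactly, for finite $n$, arbitrary
$T_1,\dotsc,T_n$ and all three values of Dyson's index $\beta$.

Several parts of this problem have been solved. For $\beta=2$,
Fyodorov and Sommers~\cite{FS97} computed the variance of
$\sum_j\tau_j$ and the density of the partial delay times. Savin,
Fyodorov and Sommers~\cite{SFS01} showed how to reduce non-ideal to
ideal coupling, and Sommers, Savin and Sokolov~\cite{SSS01} studied
the one-point density of the proper delay times. Grabsch, Savin and
Texier~\cite{GST18} expressed the law of the whole matrix as an
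integral over Hermitian matrices.

The natural joint moments are the averages of Schur polynomials if
$\beta=2$ and of Jack polynomials in general. They are known for ideal
leads~\cite{Nov15,Nov22}. Novaes and Kuipers~\cite{NK23} studied them
semiclassically for $\beta=2$ and a barrier with the same reflectivity
$R$ in every channel. Their computations led to the conjectures that
the moments labelled by self-conjugate partitions do not depend on
$R$, and that the moments obey reciprocity relations. These are listed
as open problems in the recent review~\cite{Nov26}, which also asks
whether there are analogues for Jack polynomials when $\beta\neq2$.

The work closest to ours is that of Araujo~\cite{Ara26}, again for
$\beta=2$ and equal transparencies. There each Schur moment is
factorized into its ideal value and an average over the unitary group,
and the latter is generated by a Toeplitz determinant. This yields
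exact formulae for partitions with one row or one column and a
complement symmetry. The extension to other values of $\beta$ is left
open.

Our main observation is that the factor due to the contacts is
Harish-Chandra's integral for a spherical function of the group of
transfer matrices. This is true for every $\beta\in\{1,2,4\}$, for
unequal transparencies and for complex exponents. The conjecture on
self-conjugate partitions then becomes an instance of invariance under
the Weyl group. The same group underlies the theory of disordered
wires~\cite{Huf90,Cas95}. Spherical transforms are an established tool
for products of random matrices~\cite{KK19}, and matrix forms of
Harish-Chandra's integral for related groups appear in~\cite{RKV13}.

\subsection{Ideal Leads}
We put $\kappa=\beta/2$ and let $\F$ be the real numbers, the complex
numbers or the quaternions for $\beta=1,2,4$ respectively. The group
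of $n\times n$ unitary matrices over $\F$ is denoted by $\cU$. When
$\beta=4$ each Kramers pair of eigenvalues is counted once. We choose
units in which $\hbar$ and the Heisenberg time $\tau_{\mathrm H}$ are
equal to one.

The scattering matrix of a cavity with ideal leads can be written as
\begin{equation}
 \label{eq:cayley}
 S_0=(1-iK)^{-1}(1+iK),
\end{equation}
where the reaction matrix $K$ is Hermitian over $\F$. Its Wigner-Smith
matrix is similar to
\begin{equation}
 \label{eq:Q0}
 Q_0=2(1+K^2)^{-1/2}\,\frac{\partial K}{\partial E}\,(1+K^2)^{-1/2}.
\end{equation}
In the random matrix model of~\cite{BFB97,BFB99}, $S_0$ belongs to
Dyson's circular ensemble with index $\beta$, the matrix $Q_0$ is
independent of $S_0$, and $W=Q_0^{-1}$ has density proportional to
\begin{equation}
 \label{eq:wishart}
 (\det W)^{\kappa n}e^{-\kappa\tr W}
\end{equation}
on the cone of positive definite matrices over $\F$.

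\subsection{Non-Ideal Contacts}
Energy-independent contacts rescale the reaction
matrix~\cite{Bro95,SFS01,GST18}:
\begin{equation}
 \label{eq:contacts}
 \tilde K=AKA,\qquad A=\diag(e^{t_1},\dotsc,e^{t_n}),\qquad
 T_j=\frac1{\cosh^2t_j},\quad t_j\ge0 .
\end{equation}
The proper delay times are the eigenvalues of
\begin{equation}
 \label{eq:Q}
 Q=2(1+\tilde K^2)^{-1/2}\,\frac{\partial\tilde K}{\partial E}\,
 (1+\tilde K^2)^{-1/2}.
\end{equation}
All our theorems are about this model, whose averages we denote by
$\av{\cdot}$. We make no use of semiclassical arguments.

It is convenient to set $g_j=\cosh 2t_j=2/T_j-1$. We speak of a
\textit{uniform barrier} when all the $T_j$ are equal to $1-R$. In
that case we write
\begin{equation}
 \label{eq:ghr}
 r=\sqrt R=\tanh t_j,\qquad g=\frac{1+R}{1-R},\qquad
 h=\sqrt{g^2-1}=\frac{2r}{1-R}.
\end{equation}

The results are stated in \S\ref{se:results}. We compute the spherical
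transform in \S\ref{se:transform} and draw its consequences in
\S\ref{se:sum}. The joint density for $\beta=2$ is derived in
\S\ref{se:unitary} and the reciprocity laws in \S\ref{se:rec}. An
estimate for the circular ensembles is proved in the appendix.

\section{Statement of Results}
\label{se:results}
\subsection{The Spherical Transform and the Jack Moments}
A positive definite matrix factorizes uniquely as
$Y=L\diag(y_1,\dotsc,y_n)L^*$, with $L$ lower triangular with unit
diagonal. For $s\in\mathbb C^n$ put
\begin{equation}
 \label{eq:Phi}
 \chi_s(Y)=\prod_{j=1}^ny_j^{s_j},\qquad
 \Phi_s(Y)=\int_{\cU}\chi_s(uYu^*)\,du .
\end{equation}
Haar measures are always normalized to one. The function $\Phi_s$
depends only on the eigenvalues of $Y$. The \textit{spherical
transform} $s\mapsto\av{\Phi_s(Q)}$ is the multivariate analogue of
the Mellin transform. Its values for
$\operatorname{Re}s_j=\kappa\bigl(j-\frac{n+1}2\bigr)$ determine the
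joint law of the eigenvalues (see~\cite{FK94}, chapter~XIV).

Consider the group
\begin{equation}
 \label{eq:G}
 G=\{x\in\mathrm{GL}_{2n}(\F):x\Sigma x^*=\Sigma\},\qquad
 \Sigma=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
It is $\mathrm{Sp}(2n,\mathbb R)$, $\mathrm U(n,n)$ or
$\mathrm{SO}^*(4n)$ for $\beta=1,2,4$. Let $F_\nu(T)$ be the value at
$\diag(A,A^{-1})$ of its spherical function with spectral parameter
$2\nu\in\mathbb C^n$. This is a Heckman-Opdam hypergeometric function
of type $C_n$; its definition is recalled in~\eqref{eq:HC}. When $n=1$
it is the Legendre function $P_{\nu-1/2}(g_1)$. Finally, put
\begin{equation}
 \rho_j=\kappa(j-1)+\tfrac12,\qquad j=1,\dotsc,n .
\end{equation}

\begin{theorem}
\label{th:main}
Let $\beta\in\{1,2,4\}$ and $T_1,\dotsc,T_n\in(0,1]$. Put $\nu=s-\rho$
and suppose that $\operatorname{Re}\nu_j<\kappa n+\frac12$ for every
$j$. Then
\begin{equation}
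 \label{eq:main}
 \av{\Phi_s(Q)}=F_\nu(T)\prod_{j=1}^n\kappa^{s_j}\,
 \frac{\Gamma\bigl(\kappa n+\frac12-\nu_j\bigr)}
      {\Gamma\bigl(\kappa n+\frac12+\rho_j\bigr)} .
\end{equation}
\end{theorem}

Let $J_\lambda$ be the Jack polynomial with parameter
$\alpha=1/\kappa$, normalized so that $(\tr Q)^{|\lambda|}$ has
coefficient one in its expansion in power sums (see~\cite{Mac95},
\S VI.10). For $\beta=2$ it is the Schur polynomial multiplied by the
product of the hook lengths. The \textit{content} of the box
$\square=(i,j)$ in row $i$ and column $j$ of $\lambda$ is
\begin{equation}
 c(\square)=j-1-\kappa(i-1).
\end{equation}
We call $\lambda$ \textit{admissible} if it has at most $n$ parts and
$\lambda_1<\kappa n+1$.

\begin{corollary}
\label{co:jack}
For every admissible partition,
\begin{equation}
 \label{eq:jack}
 \av{J_\lambda(Q)}=F_{\lambda-\rho}(T)\prod_{\square\in\lambda}
 \frac{\kappa n+c(\square)}{\kappa n-c(\square)} .
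\end{equation}
\end{corollary}

Theorem~\ref{th:main} also gives the size of the ordinary moments,
uniformly in the contacts.

\begin{corollary}
\label{co:weak}
Let $T_1\ge\dotsb\ge T_n$, and let $k$ be real with
$1\le k<\kappa n+1$. Write $k-1=\kappa m+\eta$, where $m$ is an
integer and $0\le\eta<\kappa$. Then
\begin{equation}
 \av{\tr Q^k}\asymp\frac{\Lambda}{(T_1\dotsm T_m)^{\kappa}\,T_{m+1}^{\eta}},
\end{equation}
where $\Lambda=1+\log(T_m/T_{m+1})$ if $\eta=0$ and $m\ge1$, and
$\Lambda=1$ otherwise. The symbol $\asymp$ means that the ratio of the
two sides lies between positive constants that depend only on $n$, $k$
and $\beta$.
\end{corollary}

\subsection{Sum Rules}
A classical sum rule says that $\av{\tr Q}=\tau_{\mathrm H}$, whatever
the contacts and the number of channels~\cite{Lyu77}. We determine all
the polynomial identities of this kind. Call two partitions
\textit{equivalent} if
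\begin{equation}
 \label{eq:equiv}
 \sum_{\square\in\lambda}c(\square)^m=\sum_{\square\in\mu}c(\square)^m
 \qquad\text{for every odd }m\ge1 .
\end{equation}
Call $\lambda$ \textit{balanced} if it is equivalent to the empty
partition. This means that the multiset of its contents is symmetric
about zero.

\begin{theorem}
\label{th:sum}
Let $\beta\in\{1,2,4\}$ and consider admissible partitions.
\begin{enumerate}
\item[(i)] If $\lambda$ and $\mu$ are equivalent, then
$\av{J_\lambda(Q)}=\av{J_\mu(Q)}$ for all $T_1,\dotsc,T_n$. The moments
of pairwise inequivalent partitions are linearly independent functions
of $T_1,\dotsc,T_n$.
\item[(ii)] The moment $\av{J_\lambda(Q)}$ is independent of
$T_1,\dotsc,T_n$ if and only if $\lambda$ is balanced. In that case
$\av{J_\lambda(Q)}=1$.
\item[(iii)] For $\beta=2$ the balanced partitions are the
self-conjugate ones. A partition is balanced for $\beta=4$ if and only
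if its conjugate is balanced for $\beta=1$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\beta=2$ and a uniform barrier, the invariance of the
self-conjugate moments is the conjecture of Novaes and
Kuipers~\cite{NK23,Nov26}. By theorem~\ref{th:sum} it holds exactly at
finite $n$, and for unequal transparencies too. The first case after
$\lambda=(1)$ is $\lambda=(2,1)$. Restoring the units, it reads
\begin{equation*}
 \av{(\tr Q)^3-\tr Q^3}=\tau_{\mathrm H}^3,\qquad n\ge2 .
\end{equation*}
For $\beta=1$ the smallest non-empty balanced partitions are $(1)$,
$(2,2,1)$ and $(2,2,2)$, and every rectangle with $m$ columns and
$2m-1$ rows is balanced. For $\beta=4$ the list begins with $(1)$,
$(3,2)$ and $(3,3)$.
\end{remark}

\subsection{Broken Time Reversal ($\beta=2$)}
We write $\Delta(x)=\prod_{i<j}(x_j-x_i)$. When $\beta=2$, the formula
of Berezin and Karpelevich, proved by Hoogenboom~\cite{Hoo82}, gives
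\begin{equation}
 \label{eq:BK}
 F_\nu(T)=\Biggl(\prod_{k=0}^{n-1}2^kk!^2\Biggr)
 \frac{\det\bigl[P_{\nu_i-1/2}(g_j)\bigr]_{i,j=1}^n}
 {\Delta(\nu_1^2,\dotsc,\nu_n^2)\,\Delta(g_1,\dotsc,g_n)},
\end{equation}
with limits taken when arguments coincide. Thus
\eqref{eq:jack} expresses every Schur moment, for arbitrary contacts,
as a single determinant of Legendre functions.

For a uniform barrier we can compute the joint density itself. Let
$I_0$ and $I_1$ be the modified Bessel functions and define
\begin{equation}
 \label{eq:E}
 E(x,y)=\frac{y\,I_0(hx)I_1(hy)-x\,I_1(hx)I_0(hy)}{x+y}.
\end{equation}
If $n$ is even, let $\mathsf E$ be the antisymmetric matrix
$[E(\gamma_i,\gamma_j)]_{i,j=1}^n$. If $n$ is odd, border this matrix
antisymmetrically with the entries $\mathsf E_{i,n+1}=I_0(h\gamma_i)$.

\begin{theorem}
\label{th:pf}
Let $\beta=2$ and let the barrier be uniform, with $0<R<1$. The joint
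density of the unordered inverse delay times $\gamma_j=1/\tau_j$ is
\begin{equation}
 \label{eq:pf}
 \frac{(2/h)^{n(n-1)/2}}{n!\,\prod_{k=n}^{2n-1}k!}\;\Delta(\gamma)\,
 \Biggl(\prod_{j=1}^n\gamma_j^n
 \Bigl(-\frac{\partial}{\partial\gamma_j}\Bigr)^{n}\Biggr)
 \Bigl[e^{-g(\gamma_1+\dotsb+\gamma_n)}\Pf\mathsf E\Bigr].
\end{equation}
\end{theorem}

\begin{remark}
For $n=1$ we recover the one-channel density
$-\gamma\,\partial_\gamma[e^{-g\gamma}I_0(h\gamma)]$ of~\cite{FS97}.
For general $n$ the derivatives can be moved into the entries of
$\mathsf E$, so~\eqref{eq:pf} is a determinant times a Pfaffian. Hence
the proper delay times form a Pfaffian point process~\cite{Rai00}.
\end{remark}

\subsection{Reciprocity}
Our last result concerns the expansion in powers of $1/n$ for a
uniform barrier. The substitution $R\mapsto1/R$ is the same as
$g\mapsto-g$. We denote the conjugate partition by $\lambda'$.

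\begin{theorem}
\label{th:rec}
Let $\beta\in\{1,2,4\}$, and fix $\lambda$ and $0<R<1$. As
$n\to\infty$, the moment $\av{J_\lambda(Q)}$ has a complete asymptotic
expansion $\cJ^{(\beta)}_\lambda(n,R)$ in powers of $1/n$, whose
coefficients are polynomials in $g$. These series satisfy
\begin{subequations}
\begin{align}
 \label{eq:rec1}
 \cJ^{(\beta)}_\lambda(n,R)&=\cJ^{(4/\beta)}_{\lambda'}(-\kappa n,R),\\
 \label{eq:rec2}
 \cJ^{(\beta)}_\lambda(n,R)&=\cJ^{(\beta)}_{\lambda}(-n,1/R)
 \prod_{\square\in\lambda}\frac{\kappa n+c(\square)}{\kappa n-c(\square)}.
\end{align}
\end{subequations}
If $\beta=2$, then $\cJ^{(2)}_\lambda(n,R)\prod_\square(n-c(\square))$
is a polynomial in $n$ and $g$. Moreover, there is a constant $C$,
depending on $\lambda$, such that
\begin{equation}
 \label{eq:expsmall}
 \av{J_\lambda(Q)}=\cJ^{(2)}_\lambda(n,R)+O\bigl(n^CR^{n+1}\bigr),
\end{equation}
uniformly for $n\ge|\lambda|$ and $R\le R_0<1$.
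\end{theorem}

\begin{remark}
For $\beta=2$ the two laws combine into the identity of rational
functions
\begin{equation*}
 \cJ^{(2)}_\lambda(n,R)\prod_{\square\in\lambda}\bigl(n-c(\square)\bigr)
 =\cJ^{(2)}_{\lambda'}(n,1/R)\prod_{\square\in\lambda}\bigl(n+c(\square)\bigr).
\end{equation*}
By~\eqref{eq:expsmall}, $\cJ^{(2)}_\lambda$ is the part of the moment
that is seen by a series in $R$ with coefficients rational in $n$,
which is the type of series studied in~\cite{NK23}. For $\beta=1$ the
same combination relates a cavity with $n$ channels and reflectivity
$R$ to the symplectic series at $n/2$ and $1/R$.
Theorems~\ref{th:sum} and~\ref{th:rec} thus answer the question on
Jack polynomials raised in~\cite{Nov26}.
\end{remark}

\section{The Spherical Transform}
\label{se:transform}
\subsection{Separating the Cavity from the Contacts}
The effect of the contacts is contained in the positive definite
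matrix
\begin{equation}
 \label{eq:B}
 B=(1+K^2)^{1/2}\bigl(A^{-2}+KA^2K\bigr)^{-1}(1+K^2)^{1/2}.
\end{equation}
Its eigenvalues lie between $e^{-2\max t_j}$ and $e^{2\max t_j}$. For
Schur polynomials and a uniform barrier, the next factorization is the
one used in~\cite{Ara26}.

\begin{lemma}
\label{le:factor}
The matrix $Q$ has the same eigenvalues as $B^{1/2}Q_0B^{1/2}$. Under
the hypotheses of theorem~\ref{th:main},
\begin{equation}
 \label{eq:factor}
 \av{\Phi_s(Q)}=\av{\Phi_s(B)}\prod_{j=1}^n\kappa^{s_j}\,
 \frac{\Gamma\bigl(\kappa n+\frac12-\nu_j\bigr)}
      {\Gamma\bigl(\kappa n+\frac12+\rho_j\bigr)} .
\end{equation}
\end{lemma}
\begin{proof}
Equations~\eqref{eq:Q0}, \eqref{eq:contacts} and~\eqref{eq:Q} give
$Q=bQ_0b^*$, where
\begin{equation*}
 b=(1+\tilde K^2)^{-1/2}A(1+K^2)^{1/2}.
\end{equation*}
Since $A(1+\tilde K^2)^{-1}A=(A^{-2}+KA^2K)^{-1}$, we have $b^*b=B$.
This proves the first statement.

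Given $v\in\cU$, write $vb=Lv'$, where $L$ is lower triangular with
positive diagonal and $v'\in\cU$. From the definition of $\chi_s$ we
have $\chi_s(LZL^*)=\chi_s(LL^*)\chi_s(Z)$, and $LL^*=vbb^*v^*$.
Integrating $\chi_s(vbuYu^*b^*v^*)$ first over $u$ and then over $v$
gives the usual product formula
\begin{equation*}
 \int_{\cU}\Phi_s(buYu^*b^*)\,du=\Phi_s(bb^*)\Phi_s(Y)=\Phi_s(B)\Phi_s(Y).
\end{equation*}
The matrix $Q_0$ is independent of $b$, and its law is invariant under
conjugation by $\cU$. Therefore
$\av{\Phi_s(Q)}=\av{\Phi_s(B)}\av{\chi_s(Q_0)}$.

Now write $W=VV^*$, with $V$ upper triangular with positive diagonal.
The Jacobian is proportional to $\prod_jV_{jj}^{\beta(j-1)+1}$.
By~\eqref{eq:wishart}, the $V_{jj}^2$ are independent gamma variables
with rate $\kappa$ and shape
$\kappa(n+j-1)+1=\kappa n+\frac12+\rho_j$. Since
$Q_0=(V^*)^{-1}V^{-1}$, we have $\chi_s(Q_0)=\prod_jV_{jj}^{-2s_j}$,
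whose average is the product in~\eqref{eq:factor}. The same
computation with $s$ replaced by $\operatorname{Re}s$ shows that all
the integrals converge absolutely.
\end{proof}

\subsection{The Group of Transfer Matrices}
The Lie algebra of $G$ consists of the matrices
$\left(\begin{smallmatrix}Z&X\\X'&-Z^*\end{smallmatrix}\right)$ with
$X$ and $X'$ Hermitian. We decompose it with respect to the matrices
$\diag(H,-H)$, where $H$ is real and diagonal. For $i\neq j$ the entry
$Z_{ij}$ belongs to the root $e_i-e_j$ and the entry $X_{ij}$ to the
root $e_i+e_j$; both have multiplicity $\beta$. The real entry $X_{jj}$
belongs to the root $2e_j$, which has multiplicity one. So the root
system is $C_n$, and the Weyl group consists of the signed
permutations.

We choose as positive the roots $e_j\pm e_i$ with $j>i$ and the roots
$2e_j$. Half their sum, counted with multiplicity, has $j$-th
component $\beta(j-1)+1=2\rho_j$. The corresponding nilpotent subgroup
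is
\begin{equation*}
 N=\left\{\begin{pmatrix}L&X(L^*)^{-1}\\0&(L^*)^{-1}\end{pmatrix}\right\},
\end{equation*}
where $X$ is Hermitian and $L$ is lower triangular with unit diagonal.
The unitary elements of $G$ form the maximal compact subgroup
\begin{equation*}
 \cK=\left\{\omega=\begin{pmatrix}D&C\\-C&D\end{pmatrix}:
 DD^*+CC^*=1,\ CD^*=DC^*\right\}.
\end{equation*}
By the Iwasawa decomposition, every $x\in G$ lies in
$N\diag(e^{H},e^{-H})\cK$ for a unique $H=H(x)$. With
$a=\diag(A,A^{-1})$, Harish-Chandra's formula for the spherical
function is
\begin{equation}
 \label{eq:HC}
 F_\nu(T)=\int_{\cK}\exp\Biggl(2\sum_{j=1}^n(\nu_j+\rho_j)H_j(\omega a)\Biggr)
 d\omega .
\end{equation}
When $\beta=2$ the centre of $G$ is contained in $\cK$ and plays no
role. We shall use two known properties of these functions.

\begin{enumerate}
\item[(F1)] We have $F_\nu=F_{\nu'}$ if and only if $\nu'$ is a signed
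permutation of $\nu$ (\cite{Hel84}, chapter~IV, theorem~4.3). Distinct
spherical functions are joint eigenfunctions of the invariant
differential operators with distinct systems of eigenvalues, so they
are linearly independent.
\item[(F2)] If $0\le\nu_1\le\dotsb\le\nu_n$, then, uniformly for
$0\le t_1\le\dotsb\le t_n$,
\begin{equation*}
 F_\nu(T)\asymp e^{2\sum_j(\nu_j-\rho_j)t_j}\prod_{\sigma}\bigl(1+\sigma(t)\bigr),
\end{equation*}
where $\sigma$ runs over the positive roots orthogonal to $\nu$
(\cite{NPP14}, theorem~3.4).
\end{enumerate}

\begin{lemma}
\label{le:haar}
If $\omega$ is Haar distributed on $\cK$, then $D$ is almost surely
invertible and $D^{-1}C$ has the law of the reaction matrix $K$.
\end{lemma}
\begin{proof}
Put $U_\pm=D\pm iC$, representing quaternions by $2\times2$ complex
matrices when $\beta=4$. Both maps $\omega\mapsto U_\pm$ are
homomorphisms into a unitary group.

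If $\beta=1$, then $\omega\mapsto U_+$ is an isomorphism onto
$\mathrm U(n)$, and $U_-^{-1}$ is the transpose of $U_+$. If
$\beta=2$, then $\omega\mapsto(U_+,U_-)$ is an isomorphism onto
$\mathrm U(n)\times\mathrm U(n)$. If $\beta=4$, then
$\omega\mapsto U_+$ is an isomorphism onto $\mathrm U(2n)$, and
$U_-^{-1}=D^*+iC^*$ is the quaternion dual of $U_+$. In each case
$U_-^{-1}U_+$ has the law of $S_0$, by the definition of the circular
ensembles.

Almost surely $-1$ is not an eigenvalue of $U_-^{-1}U_+$, so
$2D=U_++U_-$ is invertible. Finally,
$U_-^{-1}U_+=(1-iD^{-1}C)^{-1}(1+iD^{-1}C)$, which
is~\eqref{eq:cayley}.
\end{proof}

\begin{proposition}
\label{pr:sph}
For every $s\in\mathbb C^n$ we have $\av{\Phi_s(B)}=F_{s-\rho}(T)$.
\end{proposition}
\begin{proof}
For $x\in G$, let $Y(x)$ be the inverse of the lower right
$n\times n$ block of $xx^*$. Inserting the Iwasawa decomposition of
$x$ gives $Y(x)=Le^{2H(x)}L^*$. Hence~\eqref{eq:HC} can be written as
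\begin{equation*}
 F_{s-\rho}(T)=\int_{\cK}\chi_s\bigl(Y(\omega a)\bigr)\,d\omega .
\end{equation*}
If $u\in\cU$, then $\diag(u,u)\in\cK$. Multiplying $\omega$ on the
left by this element replaces $Y(\omega a)$ with $uY(\omega a)u^*$. By
the invariance of the Haar measure we may therefore replace $\chi_s$
with $\Phi_s$ in the integral.

Put $K=D^{-1}C$. Then
\begin{equation*}
 Y(\omega a)^{-1}=CA^2C^*+DA^{-2}D^*=D\bigl(KA^2K+A^{-2}\bigr)D^* .
\end{equation*}
The relation $DD^*+CC^*=1$ says that $v=D(1+K^2)^{1/2}$ belongs to
$\cU$. Comparing with~\eqref{eq:B}, we find $Y(\omega a)=vBv^*$. Thus
$\Phi_s(Y(\omega a))=\Phi_s(B)$, and lemma~\ref{le:haar} completes the
proof.
\end{proof}

Theorem~\ref{th:main} follows from lemma~\ref{le:factor} and
proposition~\ref{pr:sph}.

\section{Moments and Sum Rules}
\label{se:sum}
\subsection{The Moments}
\begin{proof}[Proof of corollary~\ref{co:jack}]
For a partition with at most $n$ parts one has~\cite{FK94,Mac95}
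\begin{equation}
 \label{eq:JPhi}
 J_\lambda(Y)=\Phi_\lambda(Y)\prod_{\square\in\lambda}
 \bigl(n+c(\square)/\kappa\bigr).
\end{equation}
If $\lambda$ is admissible, then theorem~\ref{th:main} applies with
$s=\lambda$. The $i$-th factor of the product in~\eqref{eq:main} is
\begin{equation*}
 \prod_{j=1}^{\lambda_i}\frac{\kappa}{\kappa(n+i-1)+1-j}
 =\prod_{j=1}^{\lambda_i}\frac{\kappa}{\kappa n-c(i,j)} .
\end{equation*}
Multiplying over the rows gives~\eqref{eq:jack}.
\end{proof}

\begin{proof}[Proof of corollary~\ref{co:weak}]
Take $s=(k,0,\dotsc,0)$. Then $\Phi_s(Q)$ is the average of
$(v^*Qv)^k$ over the unit vectors $v\in\F^n$. Both this average and
$\tr Q^k$ are comparable to $\max_j\tau_j^k$. By
theorem~\ref{th:main}, $\av{\tr Q^k}\asymp F_{s-\rho}(T)$.

The absolute values of the components of $s-\rho$, in increasing
order, are
\begin{equation*}
 \rho_2,\ \dotsc,\ \rho_{m+1},\ \rho_{m+1}+\eta,\ \rho_{m+2},\ \dotsc,\ \rho_n .
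\end{equation*}
By (F1) we may take this vector as $\nu$ in (F2). Then $\nu_j-\rho_j$
equals $\kappa$ for $j\le m$, equals $\eta$ for $j=m+1$, and vanishes
otherwise. The only positive root that can be orthogonal to $\nu$ is
$e_{m+1}-e_m$, and this happens exactly when $\eta=0$ and $m\ge1$. It
remains to note that $1\le T_je^{2t_j}\le4$.
\end{proof}

\subsection{The Weyl Group and the Contents}
\begin{lemma}
\label{le:contents}
Let $\lambda$ and $\mu$ have at most $n$ parts. They are equivalent if
and only if $\lambda-\rho$ is a signed permutation of $\mu-\rho$.
\end{lemma}
\begin{proof}
Along row $i$ the contents increase in steps of one, from
$-\rho_i+\frac12$ to $\lambda_i-\rho_i-\frac12$. Hence the sum on the
right-hand side of the following identity telescopes:
\begin{equation*}
 \sum_{i=1}^n\bigl[(\lambda_i-\rho_i)^{2m}-\rho_i^{2m}\bigr]
 =\sum_{\square\in\lambda}\Bigl[\bigl(c(\square)+\tfrac12\bigr)^{2m}
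 -\bigl(c(\square)-\tfrac12\bigr)^{2m}\Bigr].
\end{equation*}
The polynomial $(c+\frac12)^{2m}-(c-\frac12)^{2m}$ is odd and has
degree $2m-1$. As $m$ varies, these form a basis of the odd
polynomials. So~\eqref{eq:equiv} holds if and only if $\lambda-\rho$
and $\mu-\rho$ have the same even power sums. This is the case exactly
when their components have the same squares up to order.
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:sum}]
Let $\mathcal C_\lambda$ be the multiset of the contents of $\lambda$.
If $\lambda$ and $\mu$ are equivalent, then
$\mathcal C_\lambda\cup(-\mathcal C_\mu)$ and
$\mathcal C_\mu\cup(-\mathcal C_\lambda)$ have the same power sums of
every order, so they coincide. Taking the product of $\kappa n+c$ over
each of them shows that the products in~\eqref{eq:jack} for $\lambda$
and $\mu$ are equal. The spherical functions are equal by
lemma~\ref{le:contents} and (F1). Inequivalent partitions give
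distinct spherical functions, and the product in~\eqref{eq:jack} is
never zero. This proves (i).

Part (ii) follows by comparing $\lambda$ with the empty partition,
whose moment is one.

Finally, the contents of $\lambda'$ for the parameter $1/\kappa$ are
the numbers $-c(\square)/\kappa$ with $\square\in\lambda$. This gives
the statement on $\beta=1$ and $\beta=4$. When $\kappa=1$ it shows
that $\lambda$ is balanced if and only if
$\mathcal C_{\lambda'}=\mathcal C_\lambda$. In this case the contents
record the lengths of the diagonals of the diagram, which determine
it. So the condition is $\lambda'=\lambda$.
\end{proof}

\section{The Joint Density for Unitary Symmetry}
\label{se:unitary}
From now on the barrier is uniform. Let $z_j=e^{i\theta_j}$ be the
eigenvalues of $S_0$. Those of $K$ are $\tan(\theta_j/2)$, so
by~\eqref{eq:B} the eigenvalues of $B$ are $q_j=q(z_j)$, where
\begin{equation}
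 \label{eq:q}
 q(z)=\frac1{g-h\cos\theta}=\frac{1-R}{|1-rz|^2},\qquad z=e^{i\theta}.
\end{equation}
This holds for every $\beta$. In the rest of this section $\beta=2$.
We need one double integral.

\begin{lemma}
\label{le:bessel}
Put $\xi=\cos\phi$ and $\xi'=\cos\phi'$. If $x+y\neq0$, then
\begin{equation*}
 \frac12\int_0^{2\pi}\!\!\int_0^{2\pi}\frac{1-\xi\xi'}{\xi-\xi'}
 \bigl(e^{x\xi+y\xi'}-e^{x\xi'+y\xi}\bigr)\frac{d\phi\,d\phi'}{(2\pi)^2}
 =\frac{xI_1(x)I_0(y)-yI_0(x)I_1(y)}{x+y}.
\end{equation*}
\end{lemma}
\begin{proof}
Both sides vanish when $x=y$. Apply the operator
$\partial_x-\partial_y$. On the left it removes the denominator, and
the result is $I_0(x)I_0(y)-I_1(x)I_1(y)$. On the right it gives the
same function, because $I_0'=I_1$ and $(xI_1(x))'=xI_0(x)$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:pf}]
By lemma~\ref{le:factor}, the $\gamma_j$ are the eigenvalues of
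$Y=B^{-1/2}WB^{-1/2}$. Given $B$, this is a complex Wishart matrix
with density proportional to $(\det Y)^ne^{-\tr BY}$. The
Harish-Chandra-Itzykson-Zuber formula (see~\cite{For10}) gives its
eigenvalue density as
\begin{equation}
 \label{eq:cond}
 \frac{\Delta(\gamma)\prod_j\gamma_j^n}{n!\,\prod_{k=n}^{2n-1}k!}\;
 \frac{\prod_jq_j^{2n}}{\prod_{i<j}(q_i-q_j)}\,
 \det\bigl[e^{-\gamma_iq_j}\bigr]_{i,j=1}^n ,
\end{equation}
where the constant follows from Andr\'eief's identity. We must
integrate~\eqref{eq:cond} against
$\frac1{n!}|\Delta(z)|^2\prod_jd\theta_j/2\pi$.

Change variables by $e^{i\phi_j}=(z_j-r)/(1-rz_j)$. Then
\begin{equation*}
 d\phi_j=q_j\,d\theta_j,\qquad q_j=g+h\cos\phi_j,\qquad
 |e^{i\phi_i}-e^{i\phi_j}|^2=q_iq_j|z_i-z_j|^2 .
\end{equation*}
This absorbs the factor $\prod_jq_j^n$. Furthermore,
\begin{equation*}
 \frac{|e^{i\phi_i}-e^{i\phi_j}|^2}{q_i-q_j}=\frac2h\,\epsilon(\phi_i,\phi_j),
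 \qquad
 \epsilon(\phi,\phi')=\frac{1-\cos(\phi-\phi')}{\cos\phi-\cos\phi'}
 =\frac{\tan\frac{\phi'}2-\tan\frac\phi2}{\tan\frac{\phi'}2+\tan\frac\phi2}.
\end{equation*}
By Schur's Pfaffian identity,
$\prod_{i<j}\epsilon(\phi_i,\phi_j)=\Pf[\epsilon(\phi_i,\phi_j)]$. For
odd $n$ the matrix is bordered by a last column of ones. The remaining
factor $\prod_jq_j^n$ is produced by applying
$\prod_j(-\partial/\partial\gamma_j)^n$ to the determinant. Therefore
the density is~\eqref{eq:pf} with $\Pf\mathsf E$ replaced by
\begin{equation}
 \label{eq:deB}
 \frac1{n!}\int_{[0,2\pi]^n}\Pf\bigl[\epsilon(\phi_i,\phi_j)\bigr]
 \det\bigl[e^{-h\gamma_i\cos\phi_j}\bigr]\prod_{j=1}^n\frac{d\phi_j}{2\pi}.
\end{equation}

Write $f_i(\phi)=e^{-h\gamma_i\cos\phi}$. De Bruijn's
formula~\cite{dB55} evaluates~\eqref{eq:deB} as the Pfaffian with
entries
\begin{equation}
 \label{eq:entries}
 \frac12\int_0^{2\pi}\!\!\int_0^{2\pi}\epsilon(\phi,\phi')
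 \bigl(f_i(\phi)f_j(\phi')-f_i(\phi')f_j(\phi)\bigr)
 \frac{d\phi\,d\phi'}{(2\pi)^2},
\end{equation}
bordered for odd $n$ by $\int f_i\,d\phi/2\pi=I_0(h\gamma_i)$. Since
$\epsilon$ is singular, we first set it to zero where
$|\cos\phi-\cos\phi'|<\delta$ and then let $\delta\to0$. The
determinant in~\eqref{eq:deB} is
$\prod_{i<j}(\cos\phi_i-\cos\phi_j)$ times a bounded function, and
each denominator occurs at most once in a term of the Pfaffian. So the
integrands in~\eqref{eq:deB} and~\eqref{eq:entries} are bounded
uniformly in $\delta$, and dominated convergence applies.

The term $\sin\phi\sin\phi'$ in the numerator of $\epsilon$ is odd in
$\phi$ and does not contribute to~\eqref{eq:entries}. Applying
lemma~\ref{le:bessel} with $x=-h\gamma_i$ and $y=-h\gamma_j$, we find
that~\eqref{eq:entries} equals $E(\gamma_i,\gamma_j)$.
\end{proof}

\section{The Reciprocity Laws}
\label{se:rec}
Let $\beta\in\{1,2,4\}$ again. By proposition~\ref{pr:sph} and
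equations~\eqref{eq:jack} and~\eqref{eq:JPhi},
\begin{equation}
 \label{eq:QB}
 \av{J_\lambda(Q)}=\frac{\av{J_\lambda(B)}}
 {\prod_{\square\in\lambda}\bigl(n-c(\square)/\kappa\bigr)} .
\end{equation}
The numerator is an average over the density proportional to
$|\Delta(z)|^\beta$ on the unit circle. We study it by loop equations,
whose duality under $\beta\mapsto4/\beta$ is well known
(see~\cite{WF15}). The point is to use test functions that display the
symmetry $g\mapsto-g$ as well.

\subsection{The Loop Equations}
For a function $f$ on the circle, let $[f]$ be its mean and put
\begin{equation*}
 X(f)=\sum_{j=1}^nf(z_j)-n[f],\qquad \cD f=z\frac{df}{dz},\qquad
 \delta f(z,z')=\bigl(f(z)-f(z')\bigr)\frac{z+z'}{z-z'} .
\end{equation*}
We write $M(f_1,\dotsc,f_p)=\av{X(f_1)\dotsm X(f_p)}$, with $M=1$ when
$p=0$. If $\delta f$ is a finite sum of products $f'(z)f''(z')$, then
as an argument of $M$ it stands for the corresponding sum over the
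pairs of arguments $f',f''$.

\begin{lemma}
\label{le:loop}
Let $f$ be a rational function with no poles in the closed unit disc,
and let $f_2,\dotsc,f_p$ be smooth. Write
$\mathbf f=(f_2,\dotsc,f_p)$, and let $\mathbf f_l$ be this list with
$f_l$ removed. Then
\begin{equation}
\label{eq:loop}
\begin{split}
 M(f,\mathbf f)=&-\frac1\kappa\sum_{l=2}^p[f\cD f_l]\,M(\mathbf f_l)
 -\frac1{2n}M(\delta f,\mathbf f)\\
 &-\frac{1-\kappa}{\kappa n}M(\cD f,\mathbf f)
 -\frac1{\kappa n}\sum_{l=2}^pM(f\cD f_l,\mathbf f_l).
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
Let $\Psi=X(f_2)\dotsm X(f_p)$, and let $\cD_i$ act on $z_i$. The
integral of $\sum_i\cD_i\bigl(f(z_i)\Psi|\Delta(z)|^\beta\bigr)$ over
the torus vanishes. Since
$\cD_i\log|z_i-z_j|^2=(z_i+z_j)/(z_i-z_j)$ and
$\delta f(z,z)=2\cD f(z)$, this gives
\begin{equation*}
 \av{\sum_if(z_i)\cD_i\Psi+(1-\kappa)X(\cD f)\Psi
 +\frac\kappa2\sum_{i,j}\delta f(z_i,z_j)\Psi}=0 .
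\end{equation*}
The mean of $\delta f(z,z')$ over $z'$ is $f(z)-f(0)$, as one checks on
the monomials $z^k$ with $k\ge0$. So the last term has average
$\frac\kappa2M(\delta f,\mathbf f)+\kappa nM(f,\mathbf f)$. In the
first term we substitute
$\sum_i(f\cD f_l)(z_i)=n[f\cD f_l]+X(f\cD f_l)$. Dividing by
$\kappa n$ gives~\eqref{eq:loop}.
\end{proof}

Introduce the functions
\begin{equation*}
 w=\frac{1+rz}{1-rz},\qquad \bar w=\frac{z+r}{z-r},
\end{equation*}
which are complex conjugate on the circle. Direct computations give
\begin{subequations}
\begin{gather}
 \label{eq:w1}
 q=\tfrac12(w+\bar w),\qquad w\bar w=g(w+\bar w)-1,\\
 \label{eq:w2}
 \cD w=\tfrac12(w^2-1),\qquad \cD\bar w=-\tfrac12(\bar w^2-1),\qquad
 \frac{z+z'}{z-z'}=\frac{ww'-1}{w-w'},
\end{gather}
\end{subequations}
where $w'=w(z')$. We call $w^k$ and $\bar w^k$ \textit{basic functions
of degree} $k$. A polynomial in $g$ has \textit{parity} $d$ if it is
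multiplied by $(-1)^d$ when $g\mapsto-g$.

\begin{proposition}
\label{pr:expansion}
Let $f_1,\dotsc,f_p$ be basic functions whose degrees add up to $d$.
As $n\to\infty$, there is an asymptotic expansion
\begin{equation*}
 M(f_1,\dotsc,f_p)\sim\sum_{k\ge0}M_k^{(\beta)}(g)\,n^{-k},
\end{equation*}
where $M^{(\beta)}_k$ is a polynomial of parity $d+k$. Moreover,
\begin{equation}
 \label{eq:Mdual}
 M_k^{(4/\beta)}=(-\kappa)^{p+k}M_k^{(\beta)}.
\end{equation}
\end{proposition}
\begin{proof}
The ensemble is invariant under $z_j\mapsto\bar z_j$, which exchanges
$w$ and $\bar w$. So we may assume that $f_1=w^m$ and apply
lemma~\ref{le:loop} with $f=f_1$.

Give each of $w$, $\bar w$, $w'$ and $g$ degree one, and count degrees
modulo two. The second identity in~\eqref{eq:w1} respects this
grading. Applied repeatedly, it reduces any product $w^a\bar w^b$ to a
combination of basic functions and a constant, with coefficients
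polynomial in $g$. Constants can be dropped, because $X(1)=0$.
By~\eqref{eq:w2}, both $\cD$ and $\delta$ change the degree by one. So
the last three terms of~\eqref{eq:loop} are $1/n$ times a finite sum
of averages of basic functions. An average of total degree $d'$ occurs
in this sum with a polynomial coefficient of parity $d+d'+1$.

Now consider the first term. We have $[w^m\cD w^l]=0$. The mean
$[w^m\cD\bar w^l]$ is the residue of the form $w^m\,d(\bar w^l)$ at
$z=r$, its only pole in the disc. In the coordinate $y=\bar w$ this
pole is at infinity, and $w=(gy-1)/(y-g)$. Hence $[w^m\cD\bar w^l]$ is
$-l$ times the coefficient of $y^{-l}$ in the expansion of
\begin{equation*}
 \Bigl(\frac{gy-1}{y-g}\Bigr)^m
\end{equation*}
at infinity. This coefficient is a polynomial in $g$. It has parity
$m+l$, because the substitution $(g,y)\mapsto(-g,-y)$ changes the sign
of the fraction.

By lemma~\ref{le:bound}, every average of basic functions is $O(1)$.
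Suppose that they all have expansions of the required form with
remainder $O(n^{-k})$. Then the last three terms of~\eqref{eq:loop}
have such expansions with remainder $O(n^{-k-1})$. The first term
contains only averages with $p-2$ factors. Induction on $p$ therefore
improves the remainder to $O(n^{-k-1})$ for every average. This proves
the existence and the parity of the expansion. It also shows
that~\eqref{eq:loop} and its conjugate determine the formal series
uniquely.

The four terms on the right of~\eqref{eq:loop} have $p-2$, $p+1$, $p$
and $p-1$ factors. Multiply every average with $j$ factors by
$(-\kappa)^j$. The coefficients $\frac1\kappa$, $\frac1{2n}$,
$\frac{1-\kappa}{\kappa n}$, $\frac1{\kappa n}$ then become
\begin{equation*}
 \kappa,\qquad-\frac1{2\kappa n},\qquad\frac{1-\kappa}{\kappa n},
 \qquad-\frac1n .
\end{equation*}
These are the original coefficients with $(\kappa,n)$ replaced by
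$(1/\kappa,-\kappa n)$. Uniqueness gives~\eqref{eq:Mdual}.
\end{proof}

\subsection{Conjugation and Inversion}
\begin{proof}[Proof of theorem~\ref{th:rec}]
We have $\tr B^k=n[q^k]+X(q^k)$. The change of variables of
\S\ref{se:unitary} gives
\begin{equation*}
 [q^k]=\int_0^{2\pi}(g+h\cos\phi)^{k-1}\frac{d\phi}{2\pi}=P_{k-1}(g),
\end{equation*}
a Legendre polynomial of parity $k-1$. By~\eqref{eq:w1}, $X(q^k)$ is a
combination of the $X(w^m)$ and $X(\bar w^m)$ with polynomial
coefficients of parity $k+m$.

Let $\mu$ be a partition with $\ell(\mu)$ parts. By
proposition~\ref{pr:expansion}, $\av{\prod_i\tr B^{\mu_i}}$ has an
asymptotic expansion $\mathcal P^{(\beta)}_\mu(n,g)$ in decreasing
powers of $n$, with coefficients polynomial in $g$. It satisfies
\begin{equation}
 \label{eq:Psym}
 \mathcal P_\mu^{(\beta)}(-n,-g)=(-1)^{|\mu|}\mathcal P^{(\beta)}_\mu(n,g),
 \qquad
 \mathcal P_\mu^{(4/\beta)}(-\kappa n,g)
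 =(-\kappa)^{\ell(\mu)}\mathcal P^{(\beta)}_\mu(n,g).
\end{equation}
The polynomial $J_\lambda$ is a linear combination of the power sums
with $|\mu|=|\lambda|$, with coefficients independent of $n$. So the
expansion $\cJ_\lambda^{(\beta)}$ exists, by~\eqref{eq:QB}.

The first identity in~\eqref{eq:Psym} shows that the substitution
$(n,g)\mapsto(-n,-g)$ multiplies the numerator of~\eqref{eq:QB} by
$(-1)^{|\lambda|}$. It turns the denominator into
$(-1)^{|\lambda|}\prod_\square(n+c(\square)/\kappa)$. This
proves~\eqref{eq:rec2}.

When $(\lambda,\kappa)$ is replaced by $(\lambda',1/\kappa)$, the
coefficient of the power sum $\mu$ in the Jack polynomial is
multiplied by $(-\kappa)^{|\lambda|-\ell(\mu)}$ (\cite{Mac95},
\S VI.10). By the second identity in~\eqref{eq:Psym}, the substitution
$(\lambda,\kappa,n)\mapsto(\lambda',1/\kappa,-\kappa n)$ therefore
multiplies the numerator of~\eqref{eq:QB} by $(-\kappa)^{|\lambda|}$.
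It replaces each content $c$ with $-c/\kappa$, so it multiplies each
factor of the denominator by $-\kappa$. This proves~\eqref{eq:rec1}.

Finally, let $\beta=2$. By lemma~\ref{le:bound}, each average of basic
functions differs from a quantity independent of $n$ by
$O(n^CR^{n+1})$. Hence this quantity is $M_0^{(2)}(g)$, and
$M_k^{(2)}=0$ for $k\ge1$. The series $\mathcal P_\mu^{(2)}$ are then
polynomials in $n$ and $g$, and~\eqref{eq:expsmall} follows
from~\eqref{eq:QB}.
\end{proof}

\begin{remark}
As a check, let $\beta=2$. Equation~\eqref{eq:loop} gives
$M(q,q)\sim\frac12(g^2-1)$, so
\begin{equation*}
 \cJ^{(2)}_{(2)}=\frac{n^2+ng+\frac12(g^2-1)}{n(n-1)},\qquad
 \cJ^{(2)}_{(1,1)}=\frac{n^2-ng+\frac12(g^2-1)}{n(n+1)} .
\end{equation*}
Half their sum is $1+2(1-R)^{-2}(n^2-1)^{-1}$. The exact value of
$\av{(\tr Q)^2}$ found in~\cite{FS97} is obtained by multiplying the
second term by $1-R^{n+1}$, in agreement with~\eqref{eq:expsmall}.
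\end{remark}

\appendix
\section{A Bound for the Circular Ensembles}
\begin{lemma}
\label{le:bound}
Let $f_1,\dotsc,f_p$ be basic functions and let $R\le R_0<1$. Then
$M(f_1,\dotsc,f_p)$ is bounded uniformly in $n$. If $\beta=2$, it
differs from a quantity independent of $n$ by $O(n^CR^{n+1})$, where
$C$ depends only on the degrees.
\end{lemma}
\begin{proof}
We follow the method of Jiang and Matsumoto~\cite{JM15}. The Jack
polynomials with $\alpha=1/\kappa$ are orthogonal for the circular
ensemble. They are also orthogonal for the scalar product
$(\cdot,\cdot)_\alpha$ on symmetric functions, in which the $m$-th
power of the power sum $p_k$ has squared norm $(\alpha k)^mm!$. The
ratio of the two squared norms of $J_\mu$ is zero if $\ell(\mu)>n$.
Otherwise it is (\cite{Mac95}, \S VI.10)
\begin{equation*}
 N_\mu=\prod_{(i,j)\in\mu}\frac{n+\alpha(j-1)-(i-1)}{n+\alpha j-i}.
\end{equation*}
For $\beta=1$ and $\beta=2$ we have $N_\mu\le1$. For $\beta=4$ the
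product along each row telescopes, and
\begin{equation*}
 N_\mu=\prod_{i=1}^n\Bigl(1+\frac{\mu_i}{2(n-i)+1}\Bigr)
 \le(1+|\mu|)^{1+\sqrt{|\mu|}}\,e^{\sqrt{|\mu|}} .
\end{equation*}
Here we have bounded separately the rows with $n-i<\sqrt{|\mu|}$ and
the others. Expanding $p_k^m$ in Jack polynomials, we obtain
\begin{equation}
 \label{eq:pk}
 \av{|\tr S_0^k|^{2m}}\le(\alpha k)^mm!\max_{|\mu|=km}N_\mu .
\end{equation}
For fixed $m$ this grows subexponentially in $k$, uniformly in $n$.

The $k$-th Fourier coefficient of a basic function is bounded by
$r^{|k|}$ times a polynomial in $|k|$, and
\begin{equation}
 \label{eq:fourier}
 M(f_1,\dotsc,f_p)=\sum_{k_1,\dotsc,k_p\neq0}\ \prod_{l=1}^p\hat f_l(k_l)
 \av{\prod_{l=1}^p\tr S_0^{k_l}} .
\end{equation}
H\"older's inequality and~\eqref{eq:pk} give the first statement.

By rotation invariance, only the terms with $\sum_lk_l=0$ contribute
to~\eqref{eq:fourier}. Let $\beta=2$. Then $N_\mu=1$ whenever
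$|\mu|\le n$, so a term no longer depends on $n$ once
$2n\ge\sum_l|k_l|$. The other terms have $\sum_l|k_l|\ge2n+2$.
By~\eqref{eq:pk}, their averages and the limits of these averages are
bounded by a polynomial in the $|k_l|$. The total contribution of
these terms is therefore $O(n^Cr^{2n+2})$.
\end{proof}

\end{document}
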